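\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{restatedinner}{Theorem}
\newenvironment{restated}[1]{\renewcommand\therestatedinner{#1}\restatedinner}{\endrestatedinner}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\rt}{\mathrm{rt}}
\newcommand{\trop}{\mathrm{trop}}
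\newcommand{\ov}{\overline}
\newcommand{\tH}{\widetilde H}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Cone}{Cone}

\title[The homotopy type of tropical moduli with level structure]{The homotopy type of tropical moduli of abelian varieties with level structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For all $g\ge1$ and $m\ge2$, we split the link of $A_g[m]^\trop$, up to homotopy, into a wedge of spheres and iterated suspensions of Satake compactifications for the groups $\GL_t(\Z)[m]$, $t\le g$, with explicit multiplicities. The case $g=2$ is due to Assaf, Brandt, Bruce, Chan and Vlad. We also prove that every step of the rank filtration of the link is null-homotopic. This gives a formula for all weight zero compactly supported Betti numbers of $\cA_g[m]$ in terms of the Betti numbers of the same groups, and an analogous result for every Siegel modular variety. For $g=3$ the link is rationally a wedge of spheres and connected sums of copies of $S^2\times S^3$, and we find its integral homotopy type for $m=2,3,5$.
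\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the homotopy type of the link $LA_g[m]^\trop$ of the tropical moduli space of $g$-dimensional abelian varieties with level $m$ structure. This link is the boundary complex of the toroidal compactifications of the Siegel modular variety $\cA_g[m]$, and \cite[Theorem 1.19]{ABBCV1} gives
\begin{equation}\label{eq:comparison}
W_0H^i_c(\cA_g[m];\Q)\;\cong\;\tH^{i-1}(LA_g[m]^\trop;\Q).
\end{equation}
Assaf, Brandt, Bruce, Chan and Vlad proved that for $g=2$ and $m\ge3$ the link is homotopy equivalent to a wedge of circles and copies of the compact modular curve $X(m)$ \cite[Theorem 5.10]{ABBCV2}. They asked for an analogue when $g\ge3$. We give one for every $g$.

Fix $m\ge2$. Let $\Gamma_t=\GL_t(\Z)[m]$ be the principal congruence subgroup, and let $\PD_t^\rt$ be the cone of positive semi-definite forms on $\R^t$ with rational kernel. The role of the modular curve is played by the spaces
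\[
Y_t\;:=\;\text{the link of }\PD_t^\rt/\Gamma_t .
\]
Thus $Y_t$ is a minimal Satake compactification of the locally symmetric space of $\Gamma_t$. The space $Y_0$ is empty, $Y_1$ is a point, and $Y_2=X(m)$ for $m\ge3$. To state the multiplicities, put $\phi_k=m^k\prod_{p\mid m}(1-p^{-k})$, and let $\epsilon=1$ if $m=2$ and $\epsilon=2$ otherwise. Define
\begin{equation}\label{eq:pi}
\pi_{g,0}=1,\qquad \pi_{g,t}=\frac{\phi_{2g}\,\phi_{2g-2}\cdots\phi_{2g-2t+2}}{\epsilon\,\phi_2\,\phi_3\cdots\phi_t}\quad(1\le t\le g),
\end{equation}
and define $s_0=1,s_1,s_2,\dots$ recursively by
\begin{equation}\label{eq:s}
\sum_{t=0}^g(-1)^{g-t}\,\pi_{g,t}\,s_{g-t}=1 .
\end{equation}
We write $\bigvee^nZ$ for a wedge of $n$ copies of $Z$, and $*$ for the join. With the convention $S^{-1}=\emptyset$, the space $Z*S^{k-1}$ is the $k$-fold suspension of $Z$.

\begin{restated}{\ref{thm:wedge}}
For all $g\ge1$ and $m\ge2$, there is a homotopy equivalence
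\[
LA_g[m]^\trop\;\simeq\;\bigvee_{t=0}^g\ \bigvee^{\pi_{g,t}s_{g-t}}\ Y_t*S^{g-t-1}.
\]
\end{restated}

The terms with $t=0$ are spheres $S^{g-1}$, and those with $t=1$ are contractible. For $g=2$ we recover the theorem of \cite{ABBCV2}. In general, the link is $(g-2)$-connected and not $(g-1)$-connected (Corollary~\ref{cor:split}).

The spaces $Y_t$ are singular in general, so the decomposition does not by itself compute cohomology. Our second result is that the locus of forms of rank at most $k-1$ is null-homotopic in the locus of rank at most $k$, both in $LA_g[m]^\trop$ and in $Y_g$ (Theorem~\ref{thm:null}). It leads to the following formula.

\begin{restated}{\ref{thm:cohomology}}
For all $g\ge1$, $m\ge3$ and $q\in\Z$, there is a split exact sequence
\[
0\to\tH_{g+q-1}(LA_g[m]^\trop;\Z)\to D_{g,q}\to D_{g-1,q}\to\cdots\to D_{0,q}\to0,
\qquad D_{t,q}=H^{\binom t2-q}(\Gamma_t;\Z)^{\oplus\pi_{g,t}} .
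\]
In particular,
\[
\dim W_0H_c^{g+q}(\cA_g[m];\Q)\;=\;\sum_{t=0}^g(-1)^{g-t}\,\pi_{g,t}\,\dim H^{\binom t2-q}(\Gamma_t;\Q).
\]
\end{restated}

With rational coefficients, a sequence of this kind exists for every congruence subgroup of $\Sp_{2g}(\Q)$ (Theorem~\ref{thm:siegel}).

The authors of \cite{ABBCV2} expected that no description valid for all $g$ would allow a full computation of \eqref{eq:comparison}. Theorem~\ref{thm:cohomology} identifies the obstacle. The formula can be inverted, so knowing the weight zero Betti numbers of $\cA_1[m],\dots,\cA_g[m]$ is \emph{equivalent} to knowing the Betti numbers of $\Gamma_1,\dots,\Gamma_g$. We do not compute the latter for $g\ge4$. For $g=3$ they depend on a single integer $\kappa$, the dimension of the cuspidal cohomology of $\Gamma_3$ in degree $2$. It plays the part that the genus of $X(m)$ plays for $g=2$. Let $M_\kappa$ be the connected sum of $\kappa$ copies of $S^2\times S^3$, with $M_0=S^5$.

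\begin{restated}{\ref{thm:threefolds}}
For all $m\ge3$, there is a rational homotopy equivalence
\[
LA_3[m]^\trop\;\simeq_\Q\;\bigvee^{\pi_{3,3}}M_\kappa\ \vee\ \bigvee^{a}S^2\ \vee\ \bigvee^{b}S^3,
\]
where $a$ and $b$ are the elementary functions of $m$ given in \eqref{eq:ab}.
\end{restated}

We also determine the integral homotopy type for $g=3$ and $m=2,3,5$ (Theorem~\ref{thm:small}). For example,
\begin{align*}
LA_3[2]^\trop&\simeq\bigvee^{512}S^2\vee\bigvee^{135}S^5,\\
LA_3[3]^\trop&\simeq\bigvee^{19683}S^2\vee\bigvee^{24360}S^3\vee\bigvee^{8960}(S^3\cup_3e^4)\vee\bigvee^{1120}(\mathbb{CP}^2*S^0).
\end{align*}
For $m\ge2$, the homology of $LA_g[m]^\trop$ has torsion unless $g\le2$ or $(g,m)=(3,2)$. So these are the only cases in which the link is a wedge of spheres and orientable surfaces (Corollary~\ref{cor:torsion}).

The closest earlier result for general $g$ is in \cite{ABBCV1}. There the spectral sequence of the rank filtration is constructed and used to compute \eqref{eq:comparison} in the $g-1$ highest degrees in which it can be non-zero, extending work of Miyazaki. Theorems~\ref{thm:cohomology} and~\ref{thm:siegel} say that the $E^2$-page of this spectral sequence is concentrated in its last column. Without level structure, that statement follows from the acyclicity of the inflation complex \cite{BBCMMW}; see \cite{BCGP}. Our use of block sums of forms is a version of inflation. The weighted Euler characteristic of $\cA_3[2]$ was computed in \cite{BB}.

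The form of Theorem~\ref{thm:wedge} is that of the wedge lemma of Ziegler and \v Zivaljevi\'c \cite{ZZ}. We construct the equivalence explicitly, because Theorem~\ref{thm:null} requires it to respect the rank filtration. The indexing poset is a $\pm$-oriented Tits building. At prime level these were shown to be spherical by Miller, Patzt and Putman \cite{MPP} in the linear case and by Capovilla-Searle \cite{CS} in the symplectic case, where he also computed $s_g$. Scalamandre \cite{Sca} treats unoriented linear Tits complexes over $\Z/m\Z$. For $g=3$ we use the work of Lee--Szczarba \cite{LSz}, Ash \cite{Ash} and Lee--Schwermer \cite{LSch}.

\medskip
\noindent\textbf{Future directions.} The integral homotopy type of $Y_3$ for general $m$, and the rational homotopy type of $Y_4$, are not determined here. One may also ask whether Theorem~\ref{thm:siegel} holds for the other locally symmetric varieties treated in \cite{ABBCV1}.

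\medskip
\noindent\textbf{Outline.} Section~\ref{sec:prelim} describes the stratification of the link. Section~\ref{sec:buildings} proves the connectivity results that we need. Section~\ref{sec:homotopy} contains the two homotopy-theoretic theorems, and Section~\ref{sec:cohomology} their consequences for cohomology. Section~\ref{sec:threefolds} treats $g=3$.

\section{Preliminaries}\label{sec:prelim}

Throughout, $m\ge2$ and $R=\Z/m\Z$, and a bar denotes reduction modulo $m$. Homology is integral unless other coefficients are shown. We use the conventions that $\tH_{-1}(\emptyset)=\Z$, that the cone on $\emptyset$ is a point, and that $(-1)$-connected means non-empty.

\subsection{Perfect cones}
We treat $LA_g[m]^\trop$ and $Y_g$ together. A \emph{lattice} $\Lambda$ will be of one of two kinds. It is \emph{symplectic} if it is isomorphic to $\Z^{2r}$ with the standard symplectic form $J$, and \emph{linear} if it is isomorphic to $\Z^r$ with the form $J=0$. An \emph{isotropic subspace} is a direct summand on which $J$ vanishes. It is itself a linear lattice, and $r=r(\Lambda)$ is the largest possible rank. Let $\Gamma(\Lambda)$ be the group of automorphisms of $(\Lambda,J)$ that act trivially on $\ov\Lambda$.

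Let $W$ be an isotropic subspace and $F$ a positive definite form on $W_\R$. The \emph{perfect cone} of $F$ is the cone in $\Sym^2(W_\R)$ spanned by the squares $v^2$ of the shortest non-zero vectors $v\in W$. These squares generate its rays and lie on an affine hyperplane, so we identify the link of the cone with their convex hull. By Voronoi's theory \cite{Nam}, the perfect cones and $\{0\}$ form a fan with finitely many $\GL(W)$-orbits of cones. These fans are compatible with inclusions of isotropic subspaces. Their union has support
\[
C(\Lambda)=\bigsqcup_{W\text{ isotropic}}\PD(W^\vee)\ \subset\ \Sym^2(\Lambda_\R),
\]
where $\PD(W^\vee)$ is the cone of positive definite forms on $W_\R^\vee$. We give $C(\Lambda)$ the weak topology defined by the cones, and write $L(\Lambda)$ for the link of $C(\Lambda)/\Gamma(\Lambda)$. By \cite[Definition 2.3]{ABBCV2},
\[
L(\Lambda)=LA_r[m]^\trop\ \text{ if $\Lambda$ is symplectic},\qquad L(\Lambda)=Y_r\ \text{ if $\Lambda$ is linear}.
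\]

\begin{lemma}\label{lem:cones}
\begin{enumerate}[(a)]
\item An element of $\Gamma(\Lambda)$ that preserves a perfect cone fixes it pointwise. Hence $L(\Lambda)$ is a finite CW complex, with one cell for each orbit of non-zero cones.
\item The sum of a perfect cone of $W$ and a perfect cone of $U$ is a perfect cone of $W\oplus U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Such an element takes a shortest vector $v$ to a shortest vector $w\equiv v\pmod m$. If $w\ne\pm v$, then $(v-w)/m$ is a strictly shorter non-zero vector of $W$, which is absurd.

(b) Scale the two forms to have the same minimum and take their orthogonal sum.
\end{proof}

\subsection{Orbits of isotropic subspaces}
A \emph{frame} of $\ov\Lambda$ is a tuple $(a_1,\dots,a_t)$ of pairwise orthogonal vectors that extends to a basis of $\ov\Lambda$. When $\Lambda$ is linear and $t=r$, we also require its determinant with respect to a basis of $\Lambda$ to be $\pm1$.

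\begin{lemma}\label{lem:frames}
Reduction modulo $m$ is a bijection from the set of $\Gamma(\Lambda)$-orbits of ordered bases of isotropic subspaces of $\Lambda$ to the set of frames of $\ov\Lambda$.
\end{lemma}

\begin{proof}
In the symplectic case, surjectivity and injectivity are \cite[Lemmas 2.8 and 4.3]{ABBCV2}. Let $\Lambda=\Z^r$ be linear. A frame extends to a basis of determinant $\pm1$, which lifts because $\SL_r(\Z)\to\SL_r(R)$ is onto.

For injectivity we argue as in \cite[Lemma 5.1]{ABBCV2}. We may assume that the two congruent tuples are $(e_1,\dots,e_t)$ and $(w_1,\dots,w_t)$. The case $t=r$ is clear. If $t<r$, choose $A\in\SL_r(\Z)$ with $Ae_i=w_i$ for $i\le t$. Then $\ov A$ is block upper triangular, with diagonal blocks $1$ and an element of $\SL_{r-t}(R)$. So it lifts to some $A'\in\SL_r(\Z)$ fixing $e_1,\dots,e_t$. The element $AA'^{-1}\in\Gamma(\Lambda)$ sends $e_i$ to $w_i$.
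\end{proof}

\begin{definition}
The \emph{class} of a non-empty frame $(a_1,\dots,a_t)$ is the pair $(P,\pm\omega)$, where $P$ is its span and $\omega=a_1\wedge\dots\wedge a_t$. The \emph{rank} of the class is $t$. Let $\cT(\Lambda)$ be the set of classes, ordered by $(P,\pm\omega)<(P',\pm\omega')$ if $P\subsetneq P'$. For a non-zero isotropic subspace $W$, let $[W]=(\ov W,\pm\omega_W)$ be the class of the reduction of any basis of $W$.
\end{definition}

Every generator $\omega$ of $\bigwedge^tP$ occurs in a class, except when $\Lambda$ is linear and $P=\ov\Lambda$. We write $|\cT|$ for the order complex of $\cT=\cT(\Lambda)$, and $\cT^{\le k}$ for the set of classes of rank at most $k$.

\begin{lemma}\label{lem:poset}
Let $W\subseteq\Lambda$ be an isotropic subspace of rank $t\ge1$.
\begin{enumerate}[(a)]
\item The map $U\mapsto[U]$ identifies the set of $\Gamma(\Lambda)$-orbits of non-zero isotropic subspaces with $\cT(\Lambda)$. Moreover $\cT(\Lambda)_{\le[W]}=\cT(W)$.
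\item We can write $W^\perp=W\oplus\Lambda'$, where $\Lambda'$ is a lattice of the same kind as $\Lambda$ with $r(\Lambda')=r-t$, so that every element of $\Gamma(W)\times\Gamma(\Lambda')$ extends to an element of $\Gamma(\Lambda)$. The rule $[U]\mapsto[W\oplus U]$ is an isomorphism of posets $\cT(\Lambda')\to\cT(\Lambda)_{>[W]}$.
\item If $\Lambda=\Z^{2g}$ is symplectic, there are $\pi_{g,t}$ classes of rank $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Two frames of length $k$ have the same class if and only if they differ by a matrix of determinant $\pm1$ over $R$, and such a matrix lifts to $\GL_k(\Z)$. So the first claim follows from Lemma~\ref{lem:frames}. The second holds because the frames of $\ov\Lambda$ of class at most $[W]$ are exactly the non-empty frames of $\ov W$.

(b) In the linear case, take any complement of $W$. In the symplectic case, extend a basis $e_1,\dots,e_t$ of $W$ to a symplectic basis $e_i,f_i$, and let $\Lambda'$ be spanned by the $e_i,f_i$ with $i>t$. Then $\Gamma(W)$ acts on $\langle f_1,\dots,f_t\rangle$ by inverse transposes. In both cases, an isotropic free summand of $\ov\Lambda$ containing $\ov W$ has the form $\ov W\oplus P$ for a unique isotropic free summand $P$ of $\ov{\Lambda'}$. Hence $(P,\pm\omega)\mapsto(\ov W\oplus P,\pm\omega_W\wedge\omega)$ is an isomorphism of posets.

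(c) Given $a_1,\dots,a_i$ with span $P$, the next vector of a frame is any vector of $P^\perp$ that is primitive in $P^\perp/P$. There are $m^i\phi_{2g-2i}$ of these. Divide the product of these numbers for $0\le i<t$ by the number $\epsilon\,m^{\binom t2}\phi_2\cdots\phi_t$ of $t\times t$ matrices of determinant $\pm1$.
\end{proof}

A point of $L(\Lambda)$ that comes from $\PD(W^\vee)$ is said to have \emph{type} $[W]$. For $x\in\cT(\Lambda)$, let $Y(x)$ be the subcomplex of points of type at most $x$. Let $L(\Lambda)^{\le k}$ be the subcomplex of points whose type has rank at most $k$. We put $\partial Y_t=Y_t^{\le t-1}$.

\begin{lemma}\label{lem:strata}
If $x=[W]$ has rank $t$, the natural map $L(W)\to L(\Lambda)$ is a homeomorphism onto $Y(x)$. In particular $Y(x)\cong Y_t$.
\end{lemma}

\begin{proof}
The image is $Y(x)$ by Lemma~\ref{lem:poset}(a). Since $L(W)$ is compact, it remains to prove injectivity. Suppose that $Q,Q'\in C(W)$ and $\gamma Q=Q'$ with $\gamma\in\Gamma(\Lambda)$. Let $Q\in\PD(U^\vee)$. A basis of $U$ and its image under $\gamma$ both lie in $W$, and they are congruent modulo $mW$. By Lemma~\ref{lem:frames} for $W$, some element of $\Gamma(W)$ agrees with $\gamma$ on $U$. This element takes $Q$ to $Q'$.
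\end{proof}

\section{Frames and oriented Tits buildings}\label{sec:buildings}

Let $K(\Lambda)$ be the simplicial complex whose simplices are the unordered frames of $\ov\Lambda$. We show that it is highly connected, and use this to map $|\cT(\Lambda)|$ into $L(\Lambda)$.

\subsection{Connectivity of the complex of frames}
The next lemma is Maazen's Euclidean algorithm argument \cite{Maa}; see also the appendix of \cite{vdKL}, and \cite{BrS} for symplectic complexes over $\Z$.

\begin{lemma}\label{lem:euclid}
Let $K$ be a simplicial complex whose vertices are elements of a finite $R$-module $V$. Assume that
\begin{enumerate}[(i)]
\item the link of every vertex is $(r-3)$-connected, and
\item if $\{v,w_1,\dots,w_j\}$ is a $j$-simplex, then so is $\{v,w_1+c_1v,\dots,w_j+c_jv\}$ for all $c_i\in R$.
\end{enumerate}
Let $\lambda\colon V\to R$ be linear, and let $K_0$ be the full subcomplex on the vertices in $\ker\lambda$. Then the pair $(K,K_0)$ is $(r-2)$-connected.
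\end{lemma}

\begin{proof}
Let $\|v\|\in\{0,\dots,m-1\}$ represent $\lambda(v)$. Starting from $K_0$, add the remaining vertices one at a time, in order of increasing $\|v\|$. Adding $v$ attaches a cone along the full subcomplex $A'$ of the link $A$ of $v$ spanned by the earlier vertices. For each vertex $w$ of $A$ not in $A'$, division with remainder gives $c_w\in R$ with $\|w-c_wv\|<\|v\|$. By (ii), sending each such $w$ to $w-c_wv$ defines a simplicial retraction $A\to A'$. So $A'$ is $(r-3)$-connected, and each step is an $(r-2)$-connected inclusion.
\end{proof}

\begin{proposition}\label{prop:K}
The complex $K(\Lambda)$ is $(r-2)$-connected.
\end{proposition}

\begin{proof}
Let $V=\ov\Lambda$. For $u\in V$, let $I(V,u)$ be the complex of sets of pairwise orthogonal vectors of $u^\perp$ that extend to a basis of $V$. We impose no determinant condition, and $u$ need not be primitive. We prove by induction on $r$ that $I(V,u)$ is Cohen--Macaulay of dimension $r-1$. This means that the link of each simplex with $k\ge0$ vertices has dimension $r-k-1$ and is $(r-k-2)$-connected. The case $r=0$ is trivial, so let $r\ge1$.

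Let $v$ be a vertex, and write $v^\perp=Rv\oplus V'$. Then $V'$ is isomorphic to the reduction of a lattice of the same kind, with $r$ replaced by $r-1$. Since $u\in v^\perp$, it has a component $u'\in V'$. The link of $v$ is obtained from $I(V',u')$ by replacing each vertex $w$ with the $m$ vertices $w+cv$, $c\in R$, where the constants are chosen independently at the vertices of a simplex. That is, the link is a complete join complex over $I(V',u')$. Complete joins preserve the Cohen--Macaulay property \cite[Proposition 3.5]{HW}, so the link is Cohen--Macaulay of dimension $r-2$. In particular, Lemma~\ref{lem:euclid} applies to $I(V,u)$ for every $u$.

It remains to show that $I(V,u)$ is $(r-2)$-connected. In the linear case, let $e$ be the last vector of a basis, and apply Lemma~\ref{lem:euclid} to the last coordinate. In the symplectic case, write $u$ as a multiple of a primitive vector $e$, which is possible by lifting $u$ to $\Lambda$, and choose $f$ with $J(e,f)=1$. Apply Lemma~\ref{lem:euclid} to $I(V,u)$ and $J(e,\cdot)$, which gives the subcomplex $I(V,e)$. Then apply it to $I(V,e)$ and $J(f,\cdot)$. In both cases $e$ is a vertex, and the final subcomplex lies in the link of $e$. So any map from a sphere of dimension at most $r-2$ can be homotoped into the star of $e$. This completes the induction.

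If $\Lambda$ is symplectic, then $K(\Lambda)=I(V,0)$ and we are done. Let $\Lambda$ be linear. The case $r=1$ is clear. For $r\ge2$ we retract $I(V,0)$ onto $K(\Lambda)$, as is done over fields in \cite{MPP}. The missing simplices are the bases $\{a_1,\dots,a_r\}$ of determinant $d\ne\pm1$. Replacing any one $a_i$ by $a=d^{-1}(a_1+\dots+a_r)$ gives a basis of determinant $1$. So the boundary of each missing simplex is coned off by $a$ in $K(\Lambda)$, and the identity of $K(\Lambda)$ extends to a retraction.
\end{proof}

\subsection{Mapping the building to the link}

\begin{proposition}\label{prop:section}
Let $\cT=\cT(\Lambda)$.
\begin{enumerate}[(a)]
\item For $0\le k\le r$, the complex $|\cT^{\le k}|$ has dimension $k-1$ and is $(k-2)$-connected.
\item There is a continuous map $\psi_\Lambda\colon|\cT|\to L(\Lambda)$, taking vertices to vertices, such that $\psi_\Lambda(|\cT_{\le x}|)\subseteq Y(x)$ for all $x\in\cT$.
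\end{enumerate}
\end{proposition}

\begin{proof}
For $x=[W]$, the frames of class at most $x$ form the subcomplex $K_x=K(W)$ of $K(\Lambda)$. It is $(\rank x-2)$-connected by Proposition~\ref{prop:K}. We construct a map $\sigma\colon|\cT|\to K(\Lambda)$ with $\sigma(|\cT_{\le x}|)\subseteq K_x$ by induction over skeleta. Send the vertex $x$ to any vertex of $K_x$. A simplex $x_0<\dots<x_j$ has $j\le\rank x_j-1$, and its boundary has already been mapped to $K_{x_j}$. So the map extends over the simplex within $K_{x_j}$.

(a) Sending a frame to its class defines a simplicial map $\rho$ from the barycentric subdivision of $K(\Lambda)$ to $|\cT|$. Both $\rho\sigma$ and the identity send a simplex with largest vertex $x$ into the cone $|\cT_{\le x}|$. By induction over skeleta, they are homotopic through maps with this property. Hence $|\cT^{\le k}|$ is a homotopy retract of the $(k-1)$-skeleton of $K(\Lambda)$, which is $(k-2)$-connected. The claim about the dimension is clear.

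(b) Define $K(\Lambda)\to L(\Lambda)$ as follows. Lift a frame $(a_i)$ to a basis $(v_i)$ of an isotropic subspace, and send the point with barycentric coordinates $(\tau_i)$ to the image of $\sum\tau_iv_i^2$. This is independent of the lift by Lemma~\ref{lem:frames}, and continuous by Lemma~\ref{lem:cones}(b). It takes $K_x$ into $Y(x)$. Compose it with $\sigma$.
\end{proof}

\begin{corollary}\label{cor:building}
For the symplectic lattice $\Z^{2g}$, $g\ge1$, we have $|\cT(\Z^{2g})|\simeq\bigvee^{s_g}S^{g-1}$, and $s_g\ge1$. If $m=2$ or $3$, then $s_g=m^{g^2}$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:section}(a), the complex is a wedge of $(g-1)$-spheres. Sorting chains by their least element gives the relation $\widetilde\chi(\cT)+\sum_x\widetilde\chi(\cT_{>x})=-1$ between reduced Euler characteristics. By Lemma~\ref{lem:poset}(b) and (c), this is the recursion \eqref{eq:s}. The isotropic subsets of a symplectic basis give an embedded $(g-1)$-sphere, so $s_g\ge1$. For $m=2,3$ we have $R^\times=\{\pm1\}$, so $\cT$ is the Tits building of $\Sp_{2g}(\F_m)$ and the Solomon--Tits theorem applies.
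\end{proof}

\section{Homotopy type of the link}\label{sec:homotopy}

\subsection{A model built from joins}
Fix a lattice $\Lambda$ of either kind, and write $\cT=\cT(\Lambda)$ and $L=L(\Lambda)$. Let $E$ be the CW complex obtained from
\[
|\cT|\ \sqcup\ \bigsqcup_{x\in\cT}Y(x)*|\cT_{>x}|
\]
by identifying, for each $x$, the vertex $x$ of $|\cT|$ with the vertex $\psi_\Lambda(x)\in Y(x)$ of the join indexed by $x$.

We define a map $f\colon E\to L$. On $|\cT|$ it is $\psi_\Lambda$. For $x\in\cT$, choose $W$ with $[W]=x$, and choose $\Lambda'$ as in Lemma~\ref{lem:poset}(b). Addition of forms $C(W)\times C(\Lambda')\to C(\Lambda)$ takes products of cones to cones by Lemma~\ref{lem:cones}(b). It takes $\Gamma(W)\times\Gamma(\Lambda')$-orbits into $\Gamma(\Lambda)$-orbits by Lemma~\ref{lem:poset}(b). So it induces a continuous map $L(W)*L(\Lambda')\to L$. On the join indexed by $x$, let $f$ be the composite
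\[
Y(x)*|\cT_{>x}|\;\cong\;L(W)*|\cT(\Lambda')|\xrightarrow{\ \mathrm{id}*\psi_{\Lambda'}\ }L(W)*L(\Lambda')\longrightarrow L .
\]
On $Y(x)$ this is the inclusion, so the definitions agree at the glued points.

Let $y>x$, and write $y=[W\oplus U]$ with $U\subseteq\Lambda'$. The map $\psi_{\Lambda'}$ takes chains below $[U]$ into the image of $L(U)$, and $C(W)+C(U)\subseteq C(W\oplus U)$. Therefore
\begin{equation}\label{eq:carried}
f\bigl(Y(x)*|\{z:x<z\le y\}|\bigr)\subseteq Y(y).
\end{equation}

For an order ideal (a downward closed subset) $I\subseteq\cT$, put
\[
E_I=|I|\cup\bigcup_{x\in I}Y(x)*|I_{>x}|\ \subseteq E,\qquad L_I=\bigcup_{x\in I}Y(x)\ \subseteq L .
\]
By \eqref{eq:carried} and Proposition~\ref{prop:section}(b), we have $f(E_I)\subseteq L_I$. A chain lies in an ideal exactly when its largest element does. It follows that $I\mapsto E_I$ preserves unions and intersections. So does $I\mapsto L_I$, since $L_I$ is the set of points with type in $I$.

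\begin{proposition}\label{prop:model}
For every order ideal $I$, the map $f\colon E_I\to L_I$ is a homotopy equivalence.
\end{proposition}

\begin{proof}
We use induction on the size of $I$, the empty case being trivial.

Suppose that $I$ has a largest element $y$. Then $|I|$ is a cone, and so is $Y(x)*|I_{>x}|$ for each $x<y$. The remaining piece of $E_I$ is $Y(y)*\emptyset=Y(y)$. So $E_I$ consists of $Y(y)$ with a contractible complex attached at one point. Since $f$ restricts to the identity of $Y(y)=L_I$, it is a homotopy equivalence.

Otherwise $I=I'\cup I''$ for two smaller ideals. By induction $f$ is a homotopy equivalence for $I'$, $I''$ and $I'\cap I''$. By the gluing lemma for CW complexes, it is one for $I$.
\end{proof}

\begin{theorem}\label{thm:wedge}
For all $g\ge1$ and $m\ge2$, there is a homotopy equivalence
\[
LA_g[m]^\trop\;\simeq\;\bigvee_{t=0}^g\ \bigvee^{\pi_{g,t}s_{g-t}}\ Y_t*S^{g-t-1}.
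\]
\end{theorem}

\begin{proof}
For $g=1$, both sides consist of $\pi_{1,1}=s_1+1$ points. Let $g\ge2$, and apply Proposition~\ref{prop:model} to $I=\cT(\Z^{2g})$. Since $|\cT|$ is connected, $E$ is homotopy equivalent to the wedge of $|\cT|$ and the joins $Y(x)*|\cT_{>x}|$. By Corollary~\ref{cor:building}, the space $|\cT|$ gives the terms with $t=0$. There are $\pi_{g,t}$ classes $x$ of rank $t\ge1$. For each of them, Lemmas~\ref{lem:poset} and~\ref{lem:strata} and Corollary~\ref{cor:building} give
\[
Y(x)*|\cT_{>x}|\;\cong\;Y_t*|\cT(\Z^{2g-2t})|\;\simeq\;\bigvee^{s_{g-t}}Y_t*S^{g-t-1}.\qedhere
\]
\end{proof}

\subsection{The rank filtration}

\begin{theorem}\label{thm:null}
Let $\Lambda$ be a lattice of either kind, and let $1\le k\le r$. The inclusion $L(\Lambda)^{\le k-1}\subseteq L(\Lambda)^{\le k}$ is null-homotopic.
\end{theorem}

\begin{proof}
Let $I=\cT^{\le k-1}$ and $I'=\cT^{\le k}$. By Proposition~\ref{prop:model}, it suffices to factor the inclusion $E_I\subseteq E_{I'}$ through a contractible space.

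By Proposition~\ref{prop:section}(a), the complex $|I|$ has dimension $k-2$ and $|I'|$ is $(k-2)$-connected. So the inclusion $|I|\subseteq|I'|$ extends to $\Cone|I|$. Now let $x\in I$ have rank $t$. By Lemma~\ref{lem:poset}(b) and the same proposition, $|I_{>x}|$ has dimension $k-t-2$ and $|I'_{>x}|$ is $(k-t-2)$-connected. So the inclusion $|I_{>x}|\subseteq|I'_{>x}|$ extends to $\Cone|I_{>x}|$. Join this extension with the identity of $Y(x)$.

Together these maps extend $E_I\subseteq E_{I'}$ to the space obtained from $\Cone|I|$ by attaching each contractible complex $Y(x)*\Cone|I_{>x}|$ at one point. That space is contractible.
\end{proof}

If a subcomplex $A\subseteq Z$ is null-homotopic in $Z$, then $Z/A\simeq Z\vee(A*S^0)$, and the quotient map corresponds to the inclusion of the first summand. This gives the following.

\begin{corollary}\label{cor:split}
For $t\ge1$ we have $Y_t/\partial Y_t\simeq Y_t\vee(\partial Y_t*S^0)$, and $Y_t$ is $(t-2)$-connected. The link $LA_g[m]^\trop$ is $(g-2)$-connected and not $(g-1)$-connected.
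\end{corollary}

\begin{proof}
A perfect cone that meets $\PD_t$ contains the squares of $t$ independent vectors, so it has dimension at least $t$. Hence every cell of $Y_t/\partial Y_t$ other than the base point has dimension at least $t-1$. So this space and its homotopy retract $Y_t$ are $(t-2)$-connected. The last claim follows from Theorem~\ref{thm:wedge}, since $s_g\ge1$.
\end{proof}

\section{Weight zero cohomology}\label{sec:cohomology}

\subsection{Principal level structures}
Let $m\ge3$ and $t\ge1$. Then $\Gamma_t$ is a torsion-free subgroup of $\SL_t(\Z)$, and $Y_t\setminus\partial Y_t$ is an oriented aspherical manifold of dimension $\binom{t+1}2-1$ with fundamental group $\Gamma_t$. Poincar\'e duality gives
\begin{equation}\label{eq:PD}
H_{t+q-1}(Y_t,\partial Y_t)\;\cong\;H^{\binom t2-q}(\Gamma_t;\Z).
\end{equation}

\begin{theorem}\label{thm:cohomology}
For all $g\ge1$, $m\ge3$ and $q\in\Z$, there is a split exact sequence
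\[
0\to\tH_{g+q-1}(LA_g[m]^\trop;\Z)\to D_{g,q}\to D_{g-1,q}\to\cdots\to D_{0,q}\to0,
\qquad D_{t,q}=H^{\binom t2-q}(\Gamma_t;\Z)^{\oplus\pi_{g,t}} .
\]
In particular,
\[
\dim W_0H_c^{g+q}(\cA_g[m];\Q)\;=\;\sum_{t=0}^g(-1)^{g-t}\,\pi_{g,t}\,\dim H^{\binom t2-q}(\Gamma_t;\Q).
\]
\end{theorem}

\begin{proof}
Let $L=LA_g[m]^\trop$ and $1\le t\le g$. By Theorem~\ref{thm:null}, the long exact sequence of the pair $(L^{\le t},L^{\le t-1})$ breaks into split short exact sequences
\begin{equation}\label{eq:short}
0\to\tH_{t+q-1}(L^{\le t})\to H_{t+q-1}(L^{\le t},L^{\le t-1})\to\tH_{t+q-2}(L^{\le t-1})\to0 .
\end{equation}
By Lemma~\ref{lem:strata}, the quotient $L^{\le t}/L^{\le t-1}$ is a wedge of $\pi_{g,t}$ copies of $Y_t/\partial Y_t$. So the middle term is $D_{t,q}$, by \eqref{eq:PD}. Also $\tH_{q-1}(L^{\le0})=\tH_{q-1}(\emptyset)=D_{0,q}$. Splicing the sequences \eqref{eq:short} proves the first claim. The second follows by taking ranks and using \eqref{eq:comparison}.
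\end{proof}

\begin{remark}
When $q>\binom{g-1}2$, only the term $t=g$ contributes. This is the range treated in \cite{ABBCV1}. For $g=2$ the formula is \cite[Theorem 5.12]{ABBCV2}.
\end{remark}

\begin{corollary}\label{cor:lowest}
The group $W_0H^i_c(\cA_g[m];\Q)$ vanishes for $i<g$, and has dimension at least $s_g$ for $i=g$. If $m=3$ or $5$, then $\tH_{t-1}(Y_t)=0$ for all $t\ge1$, and the dimension equals $s_g$.
\end{corollary}

\begin{proof}
The first sentence follows from Theorem~\ref{thm:wedge} and Corollary~\ref{cor:split}. Let $m=3$ or $5$ and $t\ge2$, and put $I=\cT(\Z^t)^{\le t-1}$ for the linear lattice $\Z^t$. By \cite[Theorem A and Section 3.1.2]{MPP}, the group $H^{\binom t2}(\Gamma_t;\Z)$ is isomorphic to $\tH_{t-2}(|I|)$. By \eqref{eq:PD} and Corollary~\ref{cor:split}, it is also isomorphic to $\tH_{t-1}(Y_t)\oplus\tH_{t-2}(\partial Y_t)$. Now $|I|$ is a retract of $E_I\simeq\partial Y_t$, and all the groups are finitely generated. Hence $\tH_{t-1}(Y_t)=0$, and Theorem~\ref{thm:wedge} gives the last claim.
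\end{proof}

\subsection{Arbitrary Siegel modular varieties}
Let $\Gamma\subset\Sp_{2g}(\Q)$ be any subgroup that contains $\Gamma[m]=\Gamma(\Z^{2g})$ with finite index for some $m\ge2$. Let $X_\Gamma$ be the quotient of the Siegel upper half space by $\Gamma$. For an isotropic subspace $W$, let $\Gamma_W$ be the image of its stabilizer in $\GL(W_\Q)$. The determinant takes values $\pm1$ on $\Gamma_W$. Put
\[
D^\Gamma_{t,q}=\bigoplus_W H^{\binom t2-q}\bigl(\Gamma_W;\Q\otimes{\det}^{t+1}\bigr),
\]
where $W$ runs over representatives of the $\Gamma$-orbits of isotropic subspaces of rank $t$.

\begin{theorem}\label{thm:siegel}
For every such $\Gamma$ and every $q$, there is an exact sequence
\[
0\to\bigl(W_0H_c^{g+q}(X_\Gamma;\Q)\bigr)^\vee\to D^\Gamma_{g,q}\to D^\Gamma_{g-1,q}\to\cdots\to D^\Gamma_{0,q}\to0 .
\]
\end{theorem}

\begin{proof}
Choose a $\Gamma$-admissible collection of fans. It is also $\Gamma[m]$-admissible, and it gives a $\Gamma$-invariant fan with support $C(\Z^{2g})$. By \cite[Theorem 1.21]{ABBCV1}, using it in place of the perfect cones does not change $L=LA_g[m]^\trop$. The link $L_\Gamma$ of $C(\Z^{2g})/\Gamma$ computes $W_0H^*_c(X_\Gamma;\Q)$ as in \eqref{eq:comparison}, by \cite[Theorem 1.19]{ABBCV1}.

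Subdivide the fan barycentrically. Let $M^{\le t}$ be the augmented rational chain complex of the link of its part of rank at most $t$. The coinvariants of $M^{\le t}$ under $\Gamma[m]$ and $\Gamma$ compute the reduced homology of $L^{\le t}$ and $L_\Gamma^{\le t}$. The transfer, divided by the index, is a section of the projection between these complexes. So $\tH_*(L^{\le t};\Q)\to\tH_*(L_\Gamma^{\le t};\Q)$ is onto for all $t$. By Theorem~\ref{thm:null}, the maps $\tH_*(L_\Gamma^{\le t-1};\Q)\to\tH_*(L_\Gamma^{\le t};\Q)$ therefore vanish for $1\le t\le g$. Thus \eqref{eq:short} is exact for $L_\Gamma$ with rational coefficients.

The space $L_\Gamma^{\le t}\setminus L_\Gamma^{\le t-1}$ is the disjoint union of the links of the quotients $\PD(W^\vee)/\Gamma_W$. An element $A\in\Gamma_W$ acts on $\Sym^2(W_\R)$ with determinant $(\det A)^{t+1}$. So Poincar\'e duality for orbifolds identifies the middle term of \eqref{eq:short} with $D^\Gamma_{t,q}$. Splice as before.
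\end{proof}

\section{Abelian threefolds}\label{sec:threefolds}

\subsection{The rational homotopy type}
Let $m\ge3$. The surface $Y_2=X(m)$ has genus $h=1+(m-6)\phi_2/24$ and has $c=\phi_2/2$ cusps \cite[Lemmas 5.2 and 5.5]{ABBCV2}. Its suspension is homotopy equivalent to $S^3\vee\bigvee^{2h}S^2$, and $s_1=c-1$. So Theorem~\ref{thm:wedge} reads
\begin{equation}\label{eq:g3}
LA_3[m]^\trop\;\simeq\;\bigvee^{s_3}S^2\ \vee\ \bigvee^{\pi_{3,2}(c-1)}\Bigl(S^3\vee\bigvee^{2h}S^2\Bigr)\ \vee\ \bigvee^{\pi_{3,3}}Y_3 .
\end{equation}
Put $N=\phi_3/2$ and
\begin{equation}\label{eq:ab}
a=s_3+2h\bigl(\pi_{3,2}(c-1)+\pi_{3,3}N\bigr),\qquad b=\pi_{3,2}(c-1)+\pi_{3,3}N(4h+c-3).
\end{equation}

Let $X$ be the Borel--Serre compactification of $Y_3\setminus\partial Y_3$ \cite{BS}. It is a compact oriented $5$-manifold with boundary $B$, and $X/B=Y_3/\partial Y_3$. Define
\[
\kappa=\rank\bigl(H^2(X,B;\Q)\to H^2(X;\Q)\bigr).
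\]
This is the dimension of the cuspidal cohomology of $\Gamma_3$ in degree $2$ \cite{LSch}, although we use only the definition. It is positive for $m=11$, for example \cite{AM}.

\begin{lemma}\label{lem:Y3}
The space $Y_3$ is simply connected, and
\[
\rank H_2(Y_3)=\kappa+2hN,\quad H_3(Y_3)\cong\Z^{\kappa+N(4h+c-3)}\oplus(\Z/m\Z)^8,\quad H_4(Y_3)=0,\quad H_5(Y_3)\cong\Z .
\]
\end{lemma}

\begin{proof}
Simple connectivity is part of Corollary~\ref{cor:split}. The connected graph $G=|\cT(\Z^3)^{\le2}|$ has $N$ vertices of each rank and $Nc$ edges, so its first Betti number is $\beta=N(c-2)+1$. Proposition~\ref{prop:model} gives $\partial Y_3\simeq G\vee\bigvee^NY_2$. By Corollary~\ref{cor:split},
\begin{equation}\label{eq:XB}
X/B\;\simeq\;Y_3\ \vee\ \bigvee^{\beta+2hN}S^2\ \vee\ \bigvee^NS^3 .
\end{equation}

Next we compute $H_1(B;\Q)$. This calculation goes back to \cite{Ash,LSch}. By \cite{BS}, the space $B$ is the homotopy quotient of the Tits building of $\Q^3$ by $\Gamma_3$. The ordinary quotient is $G$, by Lemma~\ref{lem:frames}. So there is an exact sequence
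\[
\bigoplus_eH_1(\Gamma_e;\Q)\to\bigoplus_vH_1(\Gamma_v;\Q)\to H_1(B;\Q)\to H_1(G;\Q)\to0,
\]
where $e$ and $v$ run over the edges and vertices of $G$, and $\Gamma_e$ and $\Gamma_v$ are the stabilizers. Each $\Gamma_v$ is isomorphic to $\Z^2\rtimes\Gamma_2$, and $H_1(\Gamma_v;\Q)=H_1(\Gamma_2;\Q)$. Each $\Gamma_e$ is conjugate in $\GL_3(\Z)$ to the group of upper unitriangular matrices in $\Gamma_3$. Its first rational homology has as a basis the elementary matrices $e_{12}(m)$ and $e_{23}(m)$. Each of these maps to zero at one end of $e$, and to the loop around the cusp given by $e$ at the other end. Every cusp at every vertex arises in this way. So the cokernel of the first map is $H_1(X(m);\Q)^{\oplus2N}$, and $\dim H_1(B;\Q)=\beta+4hN$.

Lee and Szczarba \cite{LSz} proved that $H_1(\Gamma_3)\cong\mathfrak{sl}_3(R)\cong(\Z/m\Z)^8$. In particular $H^1(X;\Q)=0$, so the long exact sequence of $(X,B)$ shows that $H_2(X,B)$ has rank $\beta+4hN+\kappa$. By \eqref{eq:PD}, we have $H_5(X,B)=\Z$ and $H_4(X,B)=0$, and the torsion subgroup of $H_3(X,B)\cong H^2(\Gamma_3;\Z)$ is $(\Z/m\Z)^8$. The groups $H_0(X,B)$ and $H_1(X,B)$ vanish by \eqref{eq:XB}. All $\Gamma_v$ and $\Gamma_e$ have Euler characteristic zero, so $\chi(X,B)=-\chi(B)/2=0$. Hence $H_3(X,B)$ has rank $\beta+4hN+\kappa-1$. The lemma now follows from \eqref{eq:XB}.
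\end{proof}

\begin{theorem}\label{thm:threefolds}
For all $m\ge3$, there is a rational homotopy equivalence
\[
LA_3[m]^\trop\;\simeq_\Q\;\bigvee^{\pi_{3,3}}M_\kappa\ \vee\ \bigvee^{a}S^2\ \vee\ \bigvee^{b}S^3 .
\]
Thus $W_0H^i_c(\cA_3[m];\Q)$ has dimension $a+\pi_{3,3}\kappa$, $b+\pi_{3,3}\kappa$ and $\pi_{3,3}$ for $i=3,4,6$ respectively, and vanishes for all other $i$.
\end{theorem}

\begin{proof}
We use rational coefficients, and write $Y=Y_3$. By \eqref{eq:g3} and Lemma~\ref{lem:Y3}, it suffices to show that $Y$ is rationally a wedge of $M_\kappa$ and spheres of dimensions $2$ and $3$.

The quotient map $p\colon Y\to X/B$ has a left homotopy inverse $p'$. So $p^*$ is onto, and it is bijective in degree $5$. By Poincar\'e duality, the left kernel of the cup product $H^2(X,B)\times H^3(X,B)\to H^5(X,B)$ is the image of $H^1(B)$, which has codimension $\kappa$. Hence the left kernel $D$ of $H^2(Y)\times H^3(Y)\to H^5(Y)$ is the image of $H^1(B)$ in $H^2(Y)$, and it also has codimension $\kappa$.

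We first split off $n=\dim D$ two-spheres. Choose $n$ maps $B\to S^1$ whose classes give a basis of $D$. View $X/B$ as $X\cup\Cone B$. Pinching the cone $n$ times and suspending the chosen maps gives
\[
Y\xrightarrow{\ p\ }X/B\longrightarrow X/B\vee\bigvee^n(B*S^0)\longrightarrow Y\vee\bigvee^nS^2,
\]
where the last arrow is $p'$ on $X/B$. The first component of the composite is homotopic to the identity. The second component $\mu$ pulls $H^2(\bigvee^nS^2)$ back isomorphically onto $D$. By the Hurewicz theorem, there is a map $j\colon\bigvee^nS^2\to Y$ such that $\mu j$ is a rational equivalence. Let $Y'$ be the mapping cone of $j$. The induced map $Y\to Y'\vee\bigvee^nS^2$ is an isomorphism on homology, hence a rational equivalence. Moreover $\dim H^2(Y')=\kappa$, and the cup product $H^2(Y')\times H^3(Y')\to H^5(Y')$ has zero left kernel.

By Lemma~\ref{lem:Y3}, the space $Y'$ is rationally obtained from a wedge $Z$ of $\kappa$ two-spheres and some three-spheres by attaching one $5$-cell, along some $\alpha\in\pi_4(Z)\otimes\Q$. Let $x_1,\dots,x_\kappa$ be the classes of the two-spheres. By Hilton's theorem, $\alpha$ is a sum of Whitehead products $\sum_i[x_i,u_i]$ with $u_i\in\pi_3(Z)\otimes\Q$. Up to sign, the Hurewicz images of the $u_i$ are the rows of the matrix of the cup product, so they are linearly independent. After a rational self-equivalence of $Z$, we may therefore assume that $u_1,\dots,u_\kappa$ are the classes of distinct three-spheres of the wedge. Then $\alpha$ is the attaching map of the top cell of $M_\kappa$.
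\end{proof}

\subsection{Small levels}
Write $S^3\cup_me^4$ for the Moore space with $H_3=\Z/m\Z$.

\begin{theorem}\label{thm:small}
We have $LA_3[2]^\trop\simeq\bigvee^{512}S^2\vee\bigvee^{135}S^5$. For $m=3$ and $m=5$,
\[
LA_3[m]^\trop\;\simeq\;\bigvee^aS^2\ \vee\ \bigvee^{b-\pi_{3,3}}S^3\ \vee\ \bigvee^{8\pi_{3,3}}(S^3\cup_me^4)\ \vee\ \bigvee^{\pi_{3,3}}(\mathbb{CP}^2*S^0).
\]
The dimensions of $W_0H^i_c(\cA_3[m];\Q)$ are as follows, and are zero for other $i$.
\[
\begin{array}{c|rrr}
 & i=3&i=4&i=6\\\hline
m=2&512&0&135\\
m=3&19683&25480&1120\\
m=5&22186331&24170328&39312
\end{array}
\]
\end{theorem}

\begin{proof}
\emph{The case $m=2$.} Here $Y_2$ is a triangle \cite[Corollary 4.7]{ABBCV2}, and $s_3=2^9$ and $\pi_{3,3}=135$. By Theorem~\ref{thm:wedge}, it suffices to show that $Y_3$ is the boundary of the simplex $\Delta^6$ on the non-zero vectors of $\F_2^3$. This is essentially the description of ternary forms by conorms due to Conway and Sloane \cite{CoS}.

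By Voronoi's classification, the maximal perfect cones of $\Z^3$ form one $\GL_3(\Z)$-orbit. It contains the simplicial cone whose shortest vectors are, up to sign,
\[
e_1,\quad e_2,\quad e_3,\quad e_1-e_2,\quad e_1-e_3,\quad e_2-e_3 .
\]
These are distinct modulo $2$. So reduction defines a $\GL_3(\F_2)$-equivariant map $Y_3\to\partial\Delta^6$ that takes each closed $5$-cell isomorphically onto a facet. The stabilizer of the cone contains the Weyl group $S_4$, which permutes the six rays faithfully. Hence there are at most $168/24=7$ five-cells, and by transitivity exactly one lies over each facet. The basis $e_1,e_3-e_2,e_3$ gives a second maximal cone, in which $e_1-e_2$ is replaced by $e_1+e_2-e_3$. So two of the seven cells share a $4$-dimensional face. Since $\GL_3(\F_2)$ is doubly transitive on the facets, any two of them do. Therefore the map is a homeomorphism.

\emph{The cases $m=3,5$.} Here $h=0$, and $H_2(Y_3)=0$ by Corollary~\ref{cor:lowest}. So $\kappa=0$ and $Y_3$ is $2$-connected. Put $n=N(c-3)$. By Lemma~\ref{lem:Y3}, up to homotopy $Y_3$ is obtained by attaching a $5$-cell to
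\[
Z=\bigvee^nS^3\vee\bigvee^8(S^3\cup_me^4).
\]
The attaching map $\alpha$ lies in $\pi_4(Z)=H_3(Z)\otimes\F_2=\F_2^n$. The group $\GL_n(\Z)$ acts on $Z$ by homotopy equivalences, and is transitive on the non-zero vectors of $\F_2^n$. So if $\alpha\ne0$, we may take it to be the suspended Hopf map into one three-sphere. The theorem then follows from \eqref{eq:g3}.

To see that $\alpha\ne0$, it suffices to show that $\mathrm{Sq}^2\colon H^3(X,B;\F_2)\to H^5(X,B;\F_2)$ is non-zero, since the target maps isomorphically to $H^5(Y_3;\F_2)$. By Wu's formula, this amounts to $w_2(X)\ne0$. The class $w_2(X)$ is the restriction to $\Gamma_3$ of the equivariant Stiefel--Whitney class $w\in H^2(\SL_3(\Z);\F_2)$ of the tangent bundle of the symmetric space. The diagonal subgroup $(\Z/2\Z)^2$ of $\SL_3(\Z)$ fixes the identity form. It acts on the tangent space there by two trivial characters and the three non-trivial ones, $\xi$, $\eta$ and $\xi+\eta$. So $w$ restricts to $\xi^2+\xi\eta+\eta^2$ on this subgroup, and $w\ne0$.

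Now $H^1(\Gamma_3;\F_2)=0$, since $H_1(\Gamma_3)$ has odd order. Also $H^2(\SL_3(\F_m);\F_2)=0$, since $\SL_3(\F_3)$ and $\SL_3(\F_5)$ are perfect with trivial Schur multiplier \cite{Ste}. By the inflation--restriction sequence, restriction from $\SL_3(\Z)$ to $\Gamma_3$ is injective on $H^2(-;\F_2)$. Hence $w_2(X)\ne0$.

The table follows from \eqref{eq:comparison}, \eqref{eq:pi}, \eqref{eq:s} and \eqref{eq:ab}.
\end{proof}

\begin{corollary}\label{cor:torsion}
Let $m\ge2$. The homology of $LA_g[m]^\trop$ is torsion-free if and only if $g\le2$ or $(g,m)=(3,2)$.
\end{corollary}

\begin{proof}
In the listed cases the link is a wedge of spheres and orientable surfaces. All multiplicities in Theorem~\ref{thm:wedge} are positive. So Lemma~\ref{lem:Y3} gives torsion whenever $g\ge3$ and $m\ge3$. It remains to find torsion in the homology of the $9$-dimensional complex $Y_4$ when $m=2$.

Since $\dim\partial Y_4=5$ and $\Gamma_4$ contains matrices of determinant $-1$, we have $H_9(Y_4;\Q)=H^0(\Gamma_4;\Q\otimes\det)=0$. A perfect cone of codimension one meets $\PD_4$, so it lies in exactly two maximal cones. By Lemma~\ref{lem:cones}(a), an element of $\Gamma_4$ preserving it acts by signs on its shortest vectors, which span $\R^4$. Let the two eigenspaces have dimensions $i$ and $4-i$. The fixed space in $\Sym^2(\R^4)$ then has codimension $i(4-i)$, and this is at most $1$. So the element is $\pm1$, and it does not exchange the two maximal cones. It follows that the sum of the $9$-cells of $Y_4$ is a cycle modulo $2$. Thus $H_9(Y_4;\F_2)\ne0$, and $H_8(Y_4)$ has $2$-torsion.
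\end{proof}

\end{document}
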